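\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\A{\mathscr A}
\def\B{\mathscr B}
\def\LL{\mathscr L}
\def\V{\mathrm V}
\def\bJ{\mathbf J}
\def\bB{\mathbf B}
\def\geq{\geqslant}
\def\leq{\leqslant}

\subjclass[2020]{Primary 32S05; Secondary 13H15}

\begin{document}

\title[{\L}ojasiewicz exponents and Newton filtrations]
{{\L}ojasiewicz exponents of families of ideals and Newton filtrations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bivi\`a-Ausina and Encinas bounded the {\L}ojasiewicz exponent of an $n$-tuple
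of ideals of $\OO_n$ that is non-degenerate on a Newton polyhedron, and showed
that the bound is attained under a linkage condition. We prove their theorem
using only that mixed multiplicities are homogeneous and reverse inclusions.
In the linked case the argument also determines every term of the sequence
whose infimum defines the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\OO_n$ denote the local ring of holomorphic germs at $0\in\C^n$ and let
$m$ be its maximal ideal. If $J=\langle g_1,\dots,g_l\rangle$ is a proper ideal
of finite colength, then an inequality
$\Vert x\Vert^\alpha\leq C\max_i\vert g_i(x)\vert$ holds near the origin for
suitable $\alpha,C>0$. The best exponent $\alpha$ is the {\it {\L}ojasiewicz
exponent} $\LL_0(J)$. The work of Lejeune-Jalabert and Teissier \cite{LT},
combined with Rees' multiplicity theorem, describes it through Samuel
multiplicities:
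$$
\LL_0(J)=\inf\Big\{\frac rs: r,s\in\Z_{\geq1},\ e(J^s+m^r)=e(J^s)\Big\}.
$$
Replacing $J$ by an $n$-tuple of ideals, $e$ by the Rees mixed multiplicity
$\sigma$, and $m$ by a proper ideal $I$, one arrives at the exponent
$\LL_I(J_1,\dots,J_n)$ studied in \cite{B09,BE11,BE13}.

A convenient Newton polyhedron $\Gamma_+$ induces an order function
$\nu_\Gamma$ on $\OO_n$ and a filtration $\B_a=\{h:\nu_\Gamma(h)\geq a\}$.
Suppose that $(J_1,\dots,J_n)$ is non-degenerate on $\Gamma_+$ and put
$r_i=\nu_\Gamma(J_i)$. Bivi\`a-Ausina and Encinas proved in
\cite[Theorem 3.11]{BE13} that
$$
\LL_I(J_1,\dots,J_n)\leq\LL_I(\B_{r_1},\dots,\B_{r_n})
\leq\frac{\max_i r_i}{\nu_\Gamma(I)},
$$
with equalities when $(I;J_1,\dots,J_n)$ is $\Gamma_+$-linked (see Definition
\ref{linked}). This extended their result on weighted homogeneous filtrations
\cite{BE11}. The purpose of this article is to give a short proof of it in full
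generality (see Theorem \ref{main}).

The proof in \cite{BE13}, which is the only one known to us, reaches the upper
bound in two stages. First, the exponent is estimated with respect to a
monomial ideal $\A$ with Newton polyhedron $\Gamma_+$. For this one shows that
non-degeneracy is preserved when powers of $\A$ are added
\cite[Lemma 3.9]{BE13}, by means of the criterion of Bivi\`a-Ausina, Fukui and
Saia \cite{BFS}, a theorem of Kouchnirenko \cite{K}, Hochster's theorem on
toric rings \cite{Ho} and the existence of reductions. Second, one passes from
$\A$ to $I$ using a transitivity inequality, which rests on Rees' multiplicity
theorem, and the asymptotic Samuel function of $\A$.

Both stages can be omitted. If $r\nu_\Gamma(I)\geq s\max_ir_i$, then
$\B_{r_i}^s+I^r$ is still contained in $\B_{sr_i}$. A non-degenerate tuple
already has the least multiplicity that its orders allow, so adding $I^r$
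cannot lower the multiplicity. This is the upper bound. The minimality is a
B\'ezout-type inequality, which \cite{BE13} takes from \cite{BFS}; we prove it
by rounding the coefficients of a convex combination and counting lattice
points. In this way none of the results listed in the previous paragraph is
needed, nor is the notion of integral closure. The only result that we quote
is the classical Theorem \ref{classical}.

Several ingredients have precedents. The two properties of $\sigma$ in Lemma
\ref{rules} are found in \cite{B09}, as is the comparison of the exponents of
nested tuples with equal multiplicity; we include their proofs. Our lower bound
in the linked case is the argument of \cite{BE13} with a rescaling step removed.
The rounding in Lemma \ref{rounding} is the device familiar from Gordan's
lemma. Comparing mixed multiplicities after raising the ideals to suitable
powers is done in \cite[Section 4]{BF} and in \cite[Section 2.2]{B19}. The
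latter is the closest work to ours: taking the B\'ezout-type inequality as
known, it shows quickly that a member of a non-degenerate tuple may be replaced
by $\A$. The theorem itself is quoted there from \cite{BE13}.

Section \ref{basic} contains the definitions of $\sigma$ and $\LL_I$ and the
two rules that we use to handle them. The theorem is proved in Section
\ref{newton}. Section \ref{weighted} illustrates it for weighted homogeneous
filtrations.

\section{Mixed multiplicities and the {\L}ojasiewicz exponent of $n$ ideals}
\label{basic}

Throughout, all ideals are proper ideals of $\OO_n$, $n\geq1$. The colength
$\dim_\C\OO_n/K$ of an ideal $K$ is denoted by $\lambda(K)$. The following
facts are due to Risler and Teissier \cite{T} and to Rees \cite{R}; see also
\cite[\S\S 17.4--17.5]{HS}.

\begin{thm}\label{classical}
Let $K_1,\dots,K_n$ be ideals of finite colength. For all large integers
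$t_1,\dots,t_n$, the colength $\lambda(K_1^{t_1}\cdots K_n^{t_n})$ is given by
a polynomial of degree $n$. The coefficient $e(K_1,\dots,K_n)$ of
$t_1\cdots t_n$ in this polynomial satisfies
\begin{equation}\label{emin}
e(K_1,\dots,K_n)=\min\big\{\lambda(\langle g_1,\dots,g_n\rangle):
g_i\in K_i\text{ for all }i\big\}.
\end{equation}
\end{thm}

The number $e(K_1,\dots,K_n)$ is the {\it mixed multiplicity}. Substituting
$a_it_i$ for $t_i$ in the polynomial gives
\begin{equation}\label{ehom}
e(K_1^{a_1},\dots,K_n^{a_n})=a_1\cdots a_n\,e(K_1,\dots,K_n)
\qquad(a_i\in\Z_{\geq1}).
\end{equation}
When all the ideals are equal to $K$, the polynomial depends only on
$t_1+\cdots+t_n$, so $e(K,\dots,K)$ is the Samuel multiplicity
$e(K)=\lim_{t\to\infty}n!\,\lambda(K^t)/t^n$. By \eqref{emin}, enlarging the
ideals cannot increase their mixed multiplicity. This is the only consequence
of \eqref{emin} that enters the proof of Theorem \ref{main}.

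\begin{defn}\cite{B08}
The {\it Rees mixed multiplicity} of ideals $K_1,\dots,K_n$, not necessarily of
finite colength, is
$$
\sigma(K_1,\dots,K_n)=\sup_{N\geq1}\,e(K_1+m^N,\dots,K_n+m^N)
\in\Z_{\geq1}\cup\{\infty\}.
$$
\end{defn}

An ideal of finite colength contains $m^N$ for large $N$, so $\sigma$ and $e$
agree on such ideals.

\begin{lem}\label{rules}
Let $K_1,\dots,K_n$ and $L_1,\dots,L_n$ be ideals.
\begin{enumerate}
\item[(a)] If $K_i\subseteq L_i$ for all $i$, then
$\sigma(K_1,\dots,K_n)\geq\sigma(L_1,\dots,L_n)$.
\item[(b)] If $a_1,\dots,a_n\in\Z_{\geq1}$, then
$\sigma(K_1^{a_1},\dots,K_n^{a_n})=a_1\cdots a_n\,\sigma(K_1,\dots,K_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the same property of $e$. For (b), let $a=\max_ia_i$. The
inclusions
$K_i^{a_i}+m^N\supseteq(K_i+m^N)^{a_i}\supseteq K_i^{a_i}+m^{aN}$ and
\eqref{ehom} give
\begin{align*}
e(K_1^{a_1}+m^N,\dots,K_n^{a_n}+m^N)
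&\leq a_1\cdots a_n\,e(K_1+m^N,\dots,K_n+m^N)\\
&\leq e(K_1^{a_1}+m^{aN},\dots,K_n^{a_n}+m^{aN})\\
&\leq\sigma(K_1^{a_1},\dots,K_n^{a_n}).
\end{align*}
Now take the supremum over $N$.
\end{proof}

For a tuple $\bJ=(J_1,\dots,J_n)$ and an ideal $I$ we abbreviate
$$
\bJ^s=(J_1^s,\dots,J_n^s),\qquad \bJ+I=(J_1+I,\dots,J_n+I).
$$

\begin{defn}\cite{B09,BE11,BE13}
Let $\sigma(\bJ)<\infty$ and let $I$ be a non-zero ideal. Put
$$
r_I(\bJ)=\min\big\{r\in\Z_{\geq1}:\sigma(\bJ+I^r)=\sigma(\bJ)\big\}.
$$
The {\it {\L}ojasiewicz exponent of $\bJ$ with respect to $I$} is
$$
\LL_I(\bJ)=\inf_{s\geq1}\frac{r_I(\bJ^s)}{s}.
$$
\end{defn}

These numbers are well defined. Indeed, $\sigma(\bJ)=\sigma(\bJ+m^N)$ for some
$N$, and then $\sigma(\bJ+I^N)=\sigma(\bJ)$ by Lemma \ref{rules}(a). Moreover
$\sigma(\bJ^s)$ is finite by Lemma \ref{rules}(b).

\section{Newton filtrations}\label{newton}

We fix a {\it convenient Newton polyhedron}, that is, a set
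$$
\Gamma_+=\operatorname{conv}\{u^1,\dots,u^d\}+\R^n_+,\qquad
u^1,\dots,u^d\in\Z^n_+\smallsetminus\{0\},
$$
that meets every coordinate axis. Here $\R_+$ and $\Z_+$ are the non-negative
reals and integers. Let $\Gamma_-$ be the closure of the bounded set
$\R^n_+\smallsetminus\Gamma_+$ and let $\V_n(\Gamma_-)$ be its volume.

Each compact facet $\Delta$ of $\Gamma_+$ lies in a hyperplane
$\langle v_\Delta,k\rangle=\ell_\Delta$, where $v_\Delta\in\Z^n_{\geq1}$ is
primitive and $\ell_\Delta\in\Z_{\geq1}$. Let $M$ be the least common multiple
of the numbers $\ell_\Delta$, and set
$$
\phi(k)=\min_\Delta\frac{M}{\ell_\Delta}\langle v_\Delta,k\rangle
\quad(k\in\R^n_+),\qquad\qquad c=\frac{n!\,\V_n(\Gamma_-)}{M^n}>0.
$$
Since $\Gamma_+$ meets every axis, its non-compact facets lie in coordinate
hyperplanes. Therefore
\begin{equation}\label{dilate}
t\Gamma_+=\{k\in\R^n_+:\phi(k)\geq tM\}\qquad\text{for all }t>0.
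\end{equation}

For $h=\sum_kh_kx^k\in\OO_n$ let $\nu_\Gamma(h)=\min\{\phi(k):h_k\neq0\}$, with
$\nu_\Gamma(0)=\infty$. For a non-zero ideal $K$ let
$\nu_\Gamma(K)=\min_{h\in K}\nu_\Gamma(h)$, which is a positive integer. The
{\it Newton filtration} consists of the ideals
$$
\B_a=\{h\in\OO_n:\nu_\Gamma(h)\geq a\},\qquad a\in\Z_{\geq1}.
$$
The function $\phi$ is a minimum of linear forms with positive integer
coefficients, so $\phi(k)\geq k_1+\cdots+k_n$ and
$\phi(k+k')\geq\phi(k)+\phi(k')$. By the first inequality $\B_a$ contains
$m^a$, and hence it is generated by the monomials $x^k$ with $\phi(k)\geq a$.
By the second,
\begin{equation}\label{mult}
\B_a\B_b\subseteq\B_{a+b}.
\end{equation}

\begin{lem}\label{rounding}
Let $\A=\langle x^{u^1},\dots,x^{u^d}\rangle$. Then
\begin{equation}\label{sandwich}
\B_{(t+d)M}\subseteq\A^t\subseteq\B_{tM}\qquad\text{for all }t\in\Z_{\geq1}.
\end{equation}
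Consequently $\A$ has finite colength and $e(\A)=n!\,\V_n(\Gamma_-)=cM^n$.
\end{lem}

\begin{proof}
The second inclusion follows from $\A\subseteq\B_M$ and \eqref{mult}. Let
$x^k\in\B_{(t+d)M}$. By \eqref{dilate}, we have $k\geq\sum_j\mu_ju^j$
coordinatewise, for some real numbers $\mu_1,\dots,\mu_d\geq0$ with sum $t+d$.
Hence $x^k$ is divisible by $\prod_j(x^{u^j})^{\lfloor\mu_j\rfloor}$, and this
monomial lies in $\A^t$ because $\sum_j\lfloor\mu_j\rfloor\geq t$.

Again by \eqref{dilate}, $\lambda(\B_{tM})$ is the number of lattice points in
$t(\R^n_+\smallsetminus\Gamma_+)$. The set $\R^n_+\smallsetminus\Gamma_+$ is
bounded and its boundary lies in finitely many hyperplanes, so
$\lambda(\B_{tM})/t^n\to\V_n(\Gamma_-)$. By \eqref{sandwich},
$\lambda(\A^t)/t^n$ has the same limit.
\end{proof}

We can now prove the B\'ezout-type inequality (compare
\cite[Theorem 3.3]{BFS} and \cite[Proposition 3.2]{BE13}).

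\begin{prop}\label{bezout}
Let $a_1,\dots,a_n\in\Z_{\geq1}$ and let $K_i\subseteq\B_{a_i}$ be an ideal for
each $i$. Then
$$
\sigma(K_1,\dots,K_n)\geq c\,a_1\cdots a_n.
$$
\end{prop}

\begin{proof}
For every integer $t>d$, relations \eqref{mult} and \eqref{sandwich} give
$K_i^{tM}\subseteq\B_{a_itM}\subseteq\A^{a_it-d}$. By Lemma \ref{rules},
$$
(tM)^n\,\sigma(K_1,\dots,K_n)\geq(a_1t-d)\cdots(a_nt-d)\,e(\A).
$$
Divide by $(tM)^n$, use $e(\A)=cM^n$ and let $t\to\infty$.
\end{proof}

\begin{defn}\cite[Definitions 3.3 and 3.10]{BE13}\label{linked}
A tuple $(J_1,\dots,J_n)$ of non-zero ideals is {\it non-degenerate on
$\Gamma_+$} if
$$
\sigma(J_1,\dots,J_n)=c\,\nu_\Gamma(J_1)\cdots\nu_\Gamma(J_n).
$$
Given a non-zero ideal $I$ and a tuple with $\sigma(J_1,\dots,J_n)<\infty$, the
pair $(I;J_1,\dots,J_n)$ is {\it $\Gamma_+$-linked} if, for some index $j$ with
$\nu_\Gamma(J_j)=\max_i\nu_\Gamma(J_i)$, the tuple
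$(J_1,\dots,J_{j-1},I,J_{j+1},\dots,J_n)$ is non-degenerate on $\Gamma_+$.
\end{defn}

In the next statement, \eqref{exponents} and its case of equality are
\cite[Theorem 3.11]{BE13}. We obtain them from the termwise version
\eqref{termwise}.

\begin{thm}\label{main}
Let $\bJ=(J_1,\dots,J_n)$ be non-degenerate on $\Gamma_+$ and let $I$ be a
non-zero proper ideal of $\OO_n$. Put $r_i=\nu_\Gamma(J_i)$, $p=\max_ir_i$,
$q=\nu_\Gamma(I)$ and $\bB=(\B_{r_1},\dots,\B_{r_n})$. Then
\begin{equation}\label{termwise}
r_I(\bJ^s)\leq r_I(\bB^s)\leq\Big\lceil\frac{sp}{q}\Big\rceil
\qquad\text{for all }s\in\Z_{\geq1},
\end{equation}
and
\begin{equation}\label{exponents}
\LL_I(J_1,\dots,J_n)\leq\LL_I(\B_{r_1},\dots,\B_{r_n})\leq\frac pq.
\end{equation}
If $(I;J_1,\dots,J_n)$ is $\Gamma_+$-linked, then equality holds throughout
\eqref{termwise} and \eqref{exponents}.
\end{thm}

\begin{proof}
Since $\inf_{s\geq1}\lceil sp/q\rceil/s=p/q$, it is enough to prove the
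assertions about \eqref{termwise}. Fix $s$ and let
$\sigma_0=c\,r_1\cdots r_n$. Non-degeneracy, the inclusions
$J_i\subseteq\B_{r_i}$ and Proposition \ref{bezout} give
$\sigma_0=\sigma(\bJ)\geq\sigma(\bB)\geq\sigma_0$. Hence, by Lemma \ref{rules},
for all $r\geq1$ we have
\begin{equation}\label{chain}
s^n\sigma_0=\sigma(\bB^s)=\sigma(\bJ^s)\geq\sigma(\bJ^s+I^r)
\geq\sigma(\bB^s+I^r).
\end{equation}
For $r=r_I(\bB^s)$ the two ends of \eqref{chain} agree, so all its terms are
equal and $r_I(\bJ^s)\leq r_I(\bB^s)$.

Next take $r=\lceil sp/q\rceil$. Then $rq\geq sr_i$ for all $i$, so
$\B_{r_i}^s+I^r\subseteq\B_{sr_i}$ by \eqref{mult}. Proposition \ref{bezout}
yields $\sigma(\bB^s+I^r)\geq s^n\sigma_0$. Again all terms of \eqref{chain}
are equal, and $r_I(\bB^s)\leq\lceil sp/q\rceil$.

Finally, suppose that the pair is linked, with index $j$, and take
$r=r_I(\bJ^s)$. Each ideal $J_i^s+I^r$ contains both $J_i^s$ and $I^r$. By
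Lemma \ref{rules} and the linkage,
\begin{align*}
s^n\sigma_0=\sigma(\bJ^s+I^r)
&\leq\sigma(J_1^s,\dots,J_{j-1}^s,I^r,J_{j+1}^s,\dots,J_n^s)\\
&=s^{n-1}r\cdot c\,q\prod_{i\neq j}r_i=s^{n-1}r\,\frac qp\,\sigma_0.
\end{align*}
Thus $r\geq sp/q$. As $r$ is an integer,
$r_I(\bJ^s)\geq\lceil sp/q\rceil$, which forces equality in \eqref{termwise}.
\end{proof}

To verify the hypotheses in practice, note that \eqref{emin}, applied to the
ideals $K_i+m^N$, gives
\begin{equation}\label{test}
\sigma(K_1,\dots,K_n)\leq\lambda(\langle g_1,\dots,g_n\rangle)
\qquad\text{whenever }g_i\in K_i\text{ for all }i.
\end{equation}
By Proposition \ref{bezout}, a tuple is therefore non-degenerate as soon as one
such colength equals $c\,\nu_\Gamma(K_1)\cdots\nu_\Gamma(K_n)$.

\begin{ex}
As in \cite[Example 3.12]{BE13}, take $J_1=\langle x^5,x^2y^2,y^5\rangle$,
$J_2=\langle x^3y^3\rangle$ and $I=m$ in $\OO_2$, and let $\Gamma_+$ have
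vertices $(5,0)$, $(2,2)$ and $(0,5)$. Here
$\phi(k)=\min\{2k_1+3k_2,3k_1+2k_2\}$, $M=10$, $c=1/5$, $r_1=10$, $r_2=15$ and
$q=2$. Since
$$
\lambda(\langle x^5+y^5,x^3y^3\rangle)=30=c\,r_1r_2,\qquad
\lambda(\langle x^2y^2,x-y\rangle)=4=c\,r_1q,
$$
the tuple $(J_1,J_2)$ is non-degenerate and $(m;J_1,J_2)$ is linked. Hence
$r_m(J_1^s,J_2^s)=\lceil15s/2\rceil$ for every $s$. The infimum
$\LL_m(J_1,J_2)=15/2$ is attained exactly at the even values of $s$.
\end{ex}

\section{Application to weighted homogeneous filtrations}\label{weighted}

Let $w=(w_1,\dots,w_n)\in\Z^n_{\geq1}$ be primitive and let $W=w_1\cdots w_n$.
The set $\Gamma_+=\{k\in\R^n_+:\langle w,k\rangle\geq W\}$ is a convenient
Newton polyhedron with $M=W$, $\phi(k)=\langle w,k\rangle$ and $c=1/W$. Its
order function is the weighted order $d_w$. We number the variables so that
$w_n=\min_iw_i=d_w(m)$. The monomial condition in the next corollary is the
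{\it $w$-matching} condition of \cite{BE11}, under which the value of the
exponent was first computed.

\begin{cor}
Let $J_1,\dots,J_n$ be non-zero ideals with $r_i=d_w(J_i)$, numbered so that
$r_n=\max_ir_i$, and suppose that $\sigma(J_1,\dots,J_n)=r_1\cdots r_n/W$. Then
$\LL_m(J_1,\dots,J_n)\leq r_n/w_n$. If moreover $w_i$ divides $r_i$ and
$x_i^{r_i/w_i}\in J_i$ for all $i<n$, then equality holds and
$$
r_m(J_1^s,\dots,J_n^s)=\Big\lceil\frac{s\,r_n}{w_n}\Big\rceil
\qquad\text{for all }s\geq1.
$$
\end{cor}

\begin{proof}
The inequality is Theorem \ref{main} with $I=m$. Under the additional
hypothesis, the ideal
$\langle x_1^{r_1/w_1},\dots,x_{n-1}^{r_{n-1}/w_{n-1}},x_n\rangle$ has colength
$c\,r_1\cdots r_{n-1}w_n$. By \eqref{test} and Proposition \ref{bezout}, the
tuple $(J_1,\dots,J_{n-1},m)$ is non-degenerate. So $(m;J_1,\dots,J_n)$ is
linked and Theorem \ref{main} gives the equalities.
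\end{proof}

\begin{thebibliography}{99}

\bibitem{B08} C. Bivi\`a-Ausina, {\it Joint reductions of monomial ideals and
multiplicity of complex analytic maps}, Math. Res. Lett. {\bf 15} (2008),
389--407.

\bibitem{B09} C. Bivi\`a-Ausina, {\it Local {\L}ojasiewicz exponents, Milnor
numbers and mixed multiplicities of ideals}, Math. Z. {\bf 262} (2009),
389--409.

\bibitem{B19} C. Bivi\`a-Ausina, {\it The sequence of mixed {\L}ojasiewicz
exponents associated to pairs of ideals}, arXiv:1904.05292.

\bibitem{BE11} C. Bivi\`a-Ausina and S. Encinas, {\it The {\L}ojasiewicz
exponent of a set of weighted homogeneous ideals}, J. Pure Appl. Algebra
{\bf 215} (2011), 578--588.

\bibitem{BE13} C. Bivi\`a-Ausina and S. Encinas, {\it {\L}ojasiewicz exponent
of families of ideals, Rees mixed multiplicities and Newton filtrations},
Rev. Mat. Complut. {\bf 26} (2013), 773--798; arXiv:1103.1731.

\bibitem{BF} C. Bivi\`a-Ausina and T. Fukui, {\it Mixed {\L}ojasiewicz
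exponents, log canonical thresholds of ideals and bi-Lipschitz equivalence},
arXiv:1405.2110.

\bibitem{BFS} C. Bivi\`a-Ausina, T. Fukui and M. J. Saia, {\it Newton
filtrations, graded algebras and codimension of non-degenerate ideals},
Math. Proc. Cambridge Philos. Soc. {\bf 133} (2002), 55--75.

\bibitem{Ho} M. Hochster, {\it Rings of invariants of tori, Cohen--Macaulay
rings generated by monomials, and polytopes}, Ann. of Math. (2) {\bf 96}
(1972), 318--337.

\bibitem{HS} C. Huneke and I. Swanson, {\it Integral Closure of Ideals, Rings,
and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University
Press, 2006.

\bibitem{K} A. G. Kouchnirenko, {\it Poly\`edres de Newton et nombres de
Milnor}, Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, {\it Cl\^oture int\'egrale
des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6)
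{\bf 17} (2008), 781--859.

\bibitem{R} D. Rees, {\it Generalizations of reductions and mixed
multiplicities}, J. London Math. Soc. (2) {\bf 29} (1984), 397--414.

\bibitem{T} B. Teissier, {\it Cycles \'evanescents, sections planes et
conditions de Whitney}, in Singularit\'es \`a Carg\`ese, Ast\'erisque
{\bf 7--8} (1973), 285--362.

\end{thebibliography}

\end{document}
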